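\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{A short construction of cyclic solutions to the Hamilton-Waterloo problem with odd length cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For odd integers $\ell,m\geq 3$ with $m\equiv 1\pmod{\ell}$, the graph $K_{\ell m}$ has been conjectured to admit a cyclic $2$-factorization in which $(m-1)/2$ factors consist of $\ell$-cycles and the rest consist of $m$-cycles. Merola and Traetta proved this for $\ell\equiv 1\pmod 4$ and $m\geq \ell^2-\ell+1$. We give a short, self-contained proof of their theorem. It works for every odd $\ell\geq5$ and every admissible $m$. The case $\ell=3$ being known, the conjecture follows.
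\end{abstract}

\section{Introduction}

Let $v$ be odd. A \emph{$2$-factor} of the complete graph $K_v$ is a union of vertex-disjoint cycles covering all its vertices, and it has \emph{type} $[a^b]$ if it consists of $b$ cycles of length $a$. A \emph{$2$-factorization} is a partition of the edges of $K_v$ into $2$-factors. The Hamilton-Waterloo problem HWP$(v;\pi,\pi';r,r')$ is to find a $2$-factorization made of $r$ factors of type $\pi$ and $r'$ factors of type $\pi'$. With only one type, it becomes the Oberwolfach problem.

Constructive results on both problems are surveyed in \cite{BDT}. Glock, Joos, Kim, K\"uhn and Osthus \cite{GJKKO} solved them for all sufficiently large orders by probabilistic methods. Their theorem prescribes no symmetry, whereas our concern is with \emph{cyclic} solutions: those whose vertex set can be identified with $\Z_v$ so that every translation permutes the factors. The following question is stated in \cite{MT}.

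\begin{prob}\label{prob}
Let $\ell\geq 3$ be odd, let $n\geq1$, and put $m=2\ell n+1$. Does HWP$(\ell m;[\ell^m],[m^\ell];\ell n,\frac{(\ell-1)m}{2})$ have a cyclic solution?
\end{prob}

A positive answer was given by Buratti and Rinaldi \cite{BR} for $\ell=3$, and by Buratti and Danziger \cite{BD} for $\ell=5$. The main theorem of Merola and Traetta \cite{MT} gives a positive answer when $\ell\equiv1\pmod 4$ and $n\geq(\ell-1)/2$. Their proof, the only one we know of, uses $\alpha$-labelings of paths with prescribed ends, ordinary and hooked Skolem sequences, and several families of auxiliary cycles that control an alternating sum. It relies on \cite{BD} for $\ell=5$.

The proof given here needs none of these, and yields a stronger statement.

\begin{thm}\label{mainth}
Problem \ref{prob} has a positive answer for every odd $\ell\geq5$ and every $n\geq1$.
\end{thm}

Together with \cite{BR}, this settles Problem \ref{prob} completely.

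We keep the framework of \cite{BR,BD,MT}, which reduces the problem to finding transversal base cycles. As in \cite{MT}, we build these in $\Z_m$ first and lift them afterwards. The path $0,1,-1,2,-2,\ldots$, which also underlies the last two cycles of \cite{MT}, goes back to Walecki (see \cite{Al}), and we modify it by the rotation familiar from P\'osa's work \cite{Po}. Zero-sum rows of differences, lengthened four entries at a time, are a standard tool for cyclic cycle systems (see, for example, \cite{BGL}). Our labelings in Section \ref{lc} are similar in spirit to the row-sum matrices of \cite{BDPT}. The main source of the simplification is Proposition \ref{longcycles}, which lets us choose the second coordinates of the $\ell$-cycles without regard to the $m$-cycles.

\section{Some preliminaries}

Throughout, $[a,b]$ is the set of integers $x$ with $a\leq x\leq b$, and
\[
\ell=2h+1\geq5,\qquad t=\ell n,\qquad m=2t+1.
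\]
Thus $h\geq2$ and $t\geq 2h+1$. The vertex set of $K_{\ell m}$ is $G=\Z_m\times\Z_\ell$, a cyclic group because $\gcd(\ell,m)=1$.

The \emph{list of differences} $\Delta\mathcal{C}$ of a set $\mathcal{C}$ of cycles is the multiset containing $u-v$ and $v-u$ for each edge $\{u,v\}$ of each cycle. Following \cite{MT}, we call $\ell$-cycles \emph{short} and $m$-cycles \emph{long}. A short cycle is \emph{transversal} if its vertices have distinct second coordinates, and a long cycle is \emph{transversal} if its vertices have distinct first coordinates. The next criterion comes from \cite{BR}; we include its proof.

\begin{lem}\label{base}
Let $\cS$ be a set of $n$ transversal short cycles and $\LL$ a set of $h$ transversal long cycles. If $\Delta\cS\cup\Delta\LL$ contains each nonzero element of $G$ exactly once, then HWP$(\ell m;[\ell^m],[m^\ell];\ell n,hm)$ has a cyclic solution.
\end{lem}
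\begin{proof}
By hypothesis, each edge of $K_{\ell m}$ lies in $C+g$ for exactly one pair $(C,g)\in(\cS\cup\LL)\times G$. For $C\in\cS$, letting $g$ run over a coset of $\Z_m\times\{0\}$ gives a $2$-factor of type $[\ell^m]$. For $C\in\LL$, letting $g$ run over a coset of $\{0\}\times\Z_\ell$ gives one of type $[m^\ell]$. These $\ell n+hm$ factors partition the edges and are permuted by $G$.
\end{proof}

The \emph{span} of a nonzero $s\in\Z_m$ is the integer $x\in[1,t]$ with $s=\pm x$. A directed edge $u\to v$ on $\Z_m$ has \emph{step} $v-u$, and its span is the span of its step. Finally, $z_0,z_1,z_2,\ldots$ denotes the \emph{zigzag} sequence $0,1,-1,2,-2,\ldots$, so that
\[
z_k-z_{k-1}=(-1)^{k+1}k.
\]

\section{The general construction}

For each $x\in[1,t]$, the $\ell$ differences with first coordinate $x$ must be shared between the short and the long cycles. We fix in advance how many go to each side.

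\begin{defn}
Put $d_i=2i-1$ for $i\in[1,h-1]$, and $d_h=2h$. For $x\in[1,t]$, let $\mu(x)$ be the number of occurrences of $x$ in the list
\begin{equation}\label{list}
d_1,\,d_2,\,\ldots,\,d_h,\quad h+1,\,h+2,\,\ldots,\,t-h.
\end{equation}
\end{defn}

In Section \ref{lc} we show that $h$ transversal long cycles can cover \emph{any} prescribed $\ell-\mu(x)$ differences with first coordinate $x$, simultaneously for all $x$. In Section \ref{sc} we find $n$ transversal short cycles that cover $\mu(x)$ distinct differences with first coordinate $x$, as well as all nonzero differences $(0,y)$.

\begin{ex}
Our running example has $\ell=5$ and $n=2$. Here $h=2$, $t=10$, $m=21$, and the list \eqref{list} is $1,4,\ 3,4,5,6,7,8$.
\end{ex}

\section{Transversal long cycles}\label{lc}

The path $(z_0,z_1,\ldots,z_{2t})$ visits every element of $\Z_m$ once. Write $e_k$ for its edge $z_{k-1}\to z_k$, and call these the \emph{zigzag edges}. For each $x\in[1,t]$ there are exactly two of span $x$, namely $e_x$ and $e_{m-x}$. As $m$ is odd, both have step $(-1)^{x+1}x$.

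For $i\in[1,h]$, reverse the first $d_i$ vertices of the path and close it up. This gives a directed Hamiltonian cycle on $\Z_m$,
\[
W_i=(z_{d_i-1},\ldots,z_1,z_0,\ z_{d_i},z_{d_i+1},\ldots,z_{2t}).
\]
Edges belonging to different cycles $W_i$ are always regarded as distinct.

\begin{lem}\label{W}
The cycles $W_1,\ldots,W_h$ have the following properties.
\begin{enumerate}
\item For each $x\in[1,t]$, they contain $\ell-\mu(x)$ edges of span $x$ in total.
\item Each $W_i$ has exactly two edges of span $1$. Their steps are $1,1$ if $i=1$, and $1,-1$ if $i\geq2$.
\item For $i\in[2,h]$, every $W_j$ contains both zigzag edges of span $2i-2$. Their steps in $W_j$ are equal if $j<i$, and opposite if $j\geq i$.
\end{enumerate}
\end{lem}
\begin{proof}
To form $W_i$ we delete $e_{d_i}$, reverse the edges $e_k$ with $k<d_i$, and add the edges $0\to z_{d_i}$ and $-t\to z_{d_i-1}$. (For $i=1$, the first added edge restores $e_1$.) The added edges have steps $i$ and $t+1-i$ when $i<h$, and steps $-h$ and $t+h=-(t+1-h)$ when $i=h$. In both cases their spans are $i$ and $t+1-i$.

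Thus we begin with $2h=\ell-1$ edges of each span, lose one of each span $d_i$, and gain one of each span outside $[h+1,t-h]$. This proves 1. Parts 2 and 3 follow from the same description: $d_1=1$, while $d_i\geq3$ for $i\geq2$; and for $i\in[2,h]$ we have $d_j<2i-2$ if $j<i$, and $d_j>2i-2$ if $j\geq i$. No edge $e_k$ with $k>t$ is deleted or reversed.
\end{proof}

\begin{ex}\label{exW}
For $\ell=5$ and $n=2$,
\begin{align*}
W_1&=(0,1,-1,2,\ -2,3,-3,\ldots,10,-10),\\
W_2&=(2,-1,1,0,\ -2,3,-3,\ldots,10,-10).
\end{align*}
\end{ex}

\begin{prop}\label{longcycles}
For each $x\in[1,t]$, let $Y_x$ be any subset of $\Z_\ell$ of size $\ell-\mu(x)$. There is a set $\LL$ of $h$ transversal long cycles with
\[
\Delta\LL=\pm\{(x,y)\mid x\in[1,t],\ y\in Y_x\}.
\]
\end{prop}
\begin{proof}
By Lemma \ref{W}(1) we can, for each $x$, label the edges of span $x$ in $W_1,\ldots,W_h$ bijectively with the elements of $Y_x$. An edge with label $y$ \emph{contributes} $y$ if its step is $x$, and $-y$ if its step is $-x$. The \emph{weight} of $W_i$ is the sum in $\Z_\ell$ of the contributions of its edges.

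If $W_i$ has weight $0$, give its vertices the successive partial sums of the contributions as second coordinates, starting from $0$. We obtain a transversal long cycle in which an edge of span $x$ and label $y$ yields the differences $\pm(x,y)$. So it suffices to find a labeling in which all weights are $0$.

Start from any labeling. For each $i\in[2,h]$, the $\ell-1$ zigzag edges of span $2i-2$ carry all elements of $\Z_\ell$ but one, say $c_i$. Permute their labels so that each cycle receives one of the $h$ pairs
\begin{equation}\label{pairs}
\{c_i+y,\ c_i-y\},\qquad y\in\Z_\ell\setminus\{0\}.
\end{equation}

We now correct the weights in order. Every element of $\Z_\ell$ is the sum of each of $h\geq2$ disjoint $2$-subsets of $\Z_\ell$, and one of these lies in $Y_1$, because $|Y_1|=\ell-1$. By Lemma \ref{W}(2), we can therefore permute the labels of the edges of span $1$ so that $W_1$ has weight $0$.

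Suppose that $i\in[2,h]$ and that $W_1,\ldots,W_{i-1}$ have weight $0$. Let $w$ be the total contribution of the edges of $W_i$ other than its two zigzag edges of span $2i-2$. We may assume that $w\neq0$. Indeed, otherwise we swap the labels $a\neq b$ of the two edges of span $1$ in $W_i$, which changes $w$ by $\pm2(a-b)\neq0$ and affects no other cycle.

Give $W_i$ the pair \eqref{pairs} with $y=-w/2$, exchanging pairs with the cycle that holds it if necessary. By Lemma \ref{W}(3), the two edges concerned have opposite steps in $W_i$. Placed on them in the appropriate order, the pair contributes $(c_i+y)-(c_i-y)=-w$, and $W_i$ has weight $0$. In a cycle $W_j$ with $j<i$ both edges have step $-(2i-2)$, so every pair \eqref{pairs} contributes the same amount, $-2c_i$. Hence the weight of $W_j$ is still $0$, which completes the induction.
\end{proof}

\section{Transversal short cycles}\label{sc}

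The vertices of a transversal short cycle are already distinguished by their second coordinates. Its projection on $\Z_m$ therefore needs only to be a closed walk.

\subsection{Building zero-sum rows in $\Z_m$}

\begin{lem}\label{rows}
There is an $(n-1)\times\ell$ array over $\Z_m$ whose rows sum to $0$ and whose entries have spans $h+2,h+3,\ldots,t-h$, each exactly once.
\end{lem}
\begin{proof}
For $n=1$ the array is empty, so let $n\geq2$. Put $J=[1,\ell-1]\cup\{\ell+1\}$. The sets $J$ and $2\ell+1-J$ partition $[1,2\ell]$, and in $\Z_m$
\[
-(2\ell r+j)=2\ell(n-1-r)+(2\ell+1-j).
\]
Hence the elements $\pm(2\ell r+j)$, with $r\in[0,n-1]$ and $j\in J$, list $\Z_m\setminus\{0\}$ without repetition. Since $2(t+1-i)=-(2i-1)$, those with $r=0$ are the doubles of the elements with span in $[1,h+1]\cup[t+1-h,t]$. It is thus enough to find an array with zero row sums whose entries, up to sign, are
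\begin{equation}\label{target}
2\ell r+j,\qquad r\in[1,n-1],\ j\in J,
\end{equation}
and then divide it by $2$ in $\Z_m$.

Put $b_j=j$ for $j\in[1,\ell-1]$, except that $b_1=0$ when $\ell\equiv3\pmod4$. There are signs $\varepsilon_j=\pm1$ such that
\[
\sum_{j=1}^{\ell-1}\varepsilon_j=2\qquad\text{and}\qquad\sum_{j=1}^{\ell-1}\varepsilon_jb_j=\ell+1.
\]
Indeed, use $1-2+3+4$ for $\ell=5$ and $+0-2+3-4+5+6$ for $\ell=7$, and pass from $\ell$ to $\ell+4$ by appending the signs $-,-,+,+$. For $r\in[1,n-1]$, let row $r$ be
\[
\varepsilon_1(2\ell r+b_1),\ \ldots,\ \varepsilon_{\ell-1}(2\ell r+b_{\ell-1}),\ -(4\ell r+\ell+1).
\]
Its sum is $0$. For $j\leq\ell-1$, column $j$ consists, up to sign, of the elements \eqref{target} with that value of $j$; when $b_1=0$ this uses $-2\ell r=2\ell(n-r)+1$. The last column supplies those with $j=\ell+1$, because
\[
2\ell(2r)+\ell+1=-\bigl(2\ell(2n-1-2r)+\ell+1\bigr)
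\]
in $\Z_m$, and $r\mapsto\min\{2r,\,2n-1-2r\}$ permutes $[1,n-1]$.
\end{proof}

\subsection{Lifting to $\Z_m\times\Z_\ell$}

Each row gives one short cycle. One further cycle covers all the nonzero differences $(0,y)$ at once, which is why no lower bound on $n$ arises.

\begin{prop}\label{shortcycles}
There is a set $\cS$ of $n$ transversal short cycles such that $\Delta\cS$ has no repeated elements, contains $(0,y)$ for every $y\neq0$, and has exactly $\mu(x)$ elements with first coordinate $x$ for every $x\in[1,t]$.
\end{prop}
\begin{proof}
If $(s_1,\ldots,s_\ell)$ is row $r$ of the array in Lemma \ref{rows}, put
\[
A_r=\bigl((0,0),\ (s_1,1),\ (s_1+s_2,2),\ \ldots,\ (s_1+\cdots+s_{\ell-1},\ell-1)\bigr).
\]
This cycle is transversal, and its differences are $\pm(s_j,1)$ for $j\in[1,\ell]$. Next, let $A_0=((a_0,z_0),(a_1,z_1),\ldots,(a_{2h},z_{2h}))$, where
\[
a_k=\begin{cases}
(-1)^{k+1}k & \text{for } k\in[0,h-1],\\
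(-1)^{h+1}(h+1) & \text{for } k\in[h,2h].
\end{cases}
\]
It is transversal since $z_0,\ldots,z_{2h}$ are distinct modulo $\ell$. In order, its edges give the differences
\[
\pm(d_k,k)\ \ (1\leq k\leq h),\qquad \pm(0,k)\ \ (h<k\leq2h),\qquad \pm(h+1,(-1)^hh).
\]

Put $\cS=\{A_0,\ldots,A_{n-1}\}$. Every $(0,y)$ with $y\neq0$ occurs once in $\Delta\cS$, and the first coordinates lying in $[1,t]$ form exactly the list \eqref{list}. Each of the two parts of that list is free of repetitions, so any repeated difference is, up to sign, some $(d_k,k)$. Comparing second coordinates, it could equal the last difference of $A_0$ only for $k=h$, and a difference of an $A_r$ with $r\geq1$ only for $k=1$. Neither happens, since $d_h=2h>h+1$ and $d_1=1<h+2$.
\end{proof}

\begin{ex}\label{exS}
For $\ell=5$ and $n=2$, dividing the row $(11,-12,13,14,-26)$ by $2$ in $\Z_{21}$ gives $(-5,-6,-4,7,8)$. Hence
\begin{align*}
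A_0&=((0,0),(1,1),(-3,-1),(-3,2),(-3,-2)),\\
A_1&=((0,0),(-5,1),(10,2),(6,3),(-8,4)).
\end{align*}
Up to sign, $A_0$ has the differences $(0,1)$, $(0,2)$, $(1,1)$, $(3,2)$, $(4,2)$, and $A_1$ has the differences $(4,4)$, $(5,4)$, $(6,4)$, $(7,1)$, $(8,1)$.
\end{ex}

\section{The main result}

\noindent\textbf{Theorem \ref{mainth}.}
\textit{For every odd $\ell\geq5$ and every $n\geq1$, there is a cyclic solution to}
\[
\mathrm{HWP}\Bigl(\ell(2\ell n+1);\ [\ell^{2\ell n+1}],\ [(2\ell n+1)^\ell];\ \ell n,\ \tfrac{(\ell-1)(2\ell n+1)}{2}\Bigr).
\]
\begin{proof}
Take $\cS$ from Proposition \ref{shortcycles}. For $x\in[1,t]$, the set
\[
Y_x=\{y\in\Z_\ell\mid (x,y)\notin\Delta\cS\}
\]
has size $\ell-\mu(x)$. Proposition \ref{longcycles} then provides $h$ transversal long cycles whose differences are the nonzero elements of $G$ outside $\Delta\cS$, each occurring once. Lemma \ref{base} gives the required solution.
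\end{proof}

\begin{ex}
Give the vertices of the cycles in Example \ref{exW}, in the order listed there, the following second coordinates:
\begin{align*}
W_1:&\quad 0,2,0,1,1,3,1,3,1,3,1,3,1,3,1,3,1,0,4,1,0;\\
W_2:&\quad 0,0,1,1,1,1,1,1,1,2,1,2,1,2,1,0,1,3,1,2,0.
\end{align*}
The differences of the two resulting long cycles are precisely the nonzero elements of $\Z_{21}\times\Z_5$ missed in Example \ref{exS}. Together with $A_0$ and $A_1$, these cycles generate a cyclic solution to HWP$(105;[5^{21}],[21^5];10,42)$.
\end{ex}

\end{document}
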